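\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Py}{\textsc{Pythia}}
\newcommand{\Je}{\textsc{Jetset}}
\newcommand{\kT}{k_{\perp}}
\newcommand{\mT}{m_{\perp}}
\newcommand{\mmax}{m_{\mathrm{max}}}
\begin{document}
\sloppy

\begin{center}
{\LARGE\bf Exact Fragmentation of Multigluon Strings}\\[3mm]
{\Large\bf Physics and Algorithms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Preface}

The Lund model assigns a probability to each hadronic final state through the area law. The {\Je} and {\Py} programs follow this law only approximately, and exact generation has so far been limited to strings without gluons.

This report gives an exact algorithm for open strings with any number of gluons. It includes flavours, hadron masses and Gaussian transverse momenta. Events have unit weight and conserve four-momentum, and the parton state is left unchanged. The mean cost is proved to be proportional to the mean number of hadrons, which is the best possible order.

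\section{Introduction}

String fragmentation \cite{And83} is the central component of the programs described in \cite{Sjo94}, and it remains so in their successor \cite{Bie22}. The model states that the weight of a final state is its phase space multiplied by $\exp(-bA)$, where $A$ is the area swept out by the string before it breaks up \cite{And83a}.

\subsubsection*{The Model and the Monte Carlo}

The programs split off one hadron at a time, using a fragmentation function derived for an infinitely long straight string. This involves two approximations.

Firstly, the iteration has to be stopped, and the last two hadrons are then adjusted to the momentum that is left. The resulting departures from the model are still present in {\Py}~8.317 \cite{Bee26}.

Secondly, gluons bend the string surface. The scheme of \cite{Sjo84} carries hadron masses and breakup proper times over from the flat surface to the bent one. Areas are not preserved by this mapping \cite{And01}.

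\subsubsection*{Earlier Approaches}

For straight strings, the first approximation can be avoided. Andersson and Hu generate few-body states directly from the area law \cite{And99}. Ed\'en gives an exact algorithm for any multiplicity, with flavours and transverse momenta \cite{Ede00}. To keep its efficiency at high energies he reverts to the ordinary iteration for most of the string, and he leaves gluons as an open problem. More recently, Menzo has treated the conservation laws by conditioning the cascade with a Doob transform \cite{Men26}. That study concerns a quark--antiquark string in the chiral limit, and also defers gluons.

The closest work on the second approximation is by Andersson, Mohanty and S\"oderberg \cite{And01}. In their section 4.1 they formulate the area law on the fixed surface of a multigluon string. They find it intractable, among other reasons because each step of a cascade would need the unknown total weight of all later steps. They therefore introduce another process, in which the parton state is modified at the hadronic mass scale.

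\subsubsection*{About this Report}

Here we solve the problem on the fixed surface, without ever calculating the total weight. The following ingredients are taken from elsewhere.
\begin{itemize}
\item The string regions and their transverse directions \cite{Sjo84}, and the $\lambda$ measure of string length \cite{And88}.
\item Breakups as Poisson points on the surface \cite{Art74}, and the symmetric sharing of area between hadrons \cite{And00}.
\item Recursive rejection sampling, or `stitching' \cite{Hub20}.
\item Exact sampling from the decay of correlations \cite{Fen19}, with ratios of unknown weights handled by Bernoulli factories \cite{Ana23,Hub16,Dug17}.
\end{itemize}
The theorems of \cite{Fen19,Ana23} concern spin systems and finite-range repulsive potentials, and assume the decay of correlations. They do not cover a chain of mass-shell constraints. Our main tasks are to bring the area law into a form with bounded weights, and to derive estimates that hold uniformly in the number, energies and directions of the gluons.

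Section \ref{s:phys} defines the model and states the result. Section \ref{s:mc} gives a first exact algorithm, and section \ref{s:eff} shows that its cost is polynomial. Section \ref{s:lin} reduces the cost to linear.

\subsubsection*{Disclaimer}

The results are analytical, and no program has been run. The constants in the cost estimates have not been evaluated, and those produced by the derivation are large. No claim is made of a speed competitive with {\Py} at present energies. We treat massless partons, a flavour-independent parameter $a$, and hadrons without width. Closed strings and junctions are not considered.

\section{Physics Overview}
\label{s:phys}

For four-vectors we write $V \le V'$ when $V'-V$ lies in the closed forward light cone, and $|V|=\sqrt{V^2}$. For $V,V'\ge0$ one has $VV'\ge|V||V'|$ and $|V+V'|\ge|V|+|V'|$.

\subsection{The String Surface}

Consider a quark, $L-1$ gluons and an antiquark, in colour order. Let $e_0$ and $e_L$ be the endpoint momenta, and let $e_1,\ldots,e_{L-1}$ be half the gluon momenta. Define
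\begin{equation}
w_j=2e_{j-1}e_j ~,\qquad \kappa_j^2=\frac{w_jw_{j+1}}{2e_{j-1}e_{j+1}} ~.
\end{equation}
Thus $w_j$ is the squared mass of a string piece, and $\kappa_j$ is the transverse momentum of $e_j$ relative to its neighbours. The string has resolution $\mu>0$ if all $w_j$ and $\kappa_j^2$ are at least $\mu^2$. This is the kind of condition a shower cut-off provides, and $\mu$ may be far below the hadron masses. The string length is
\begin{equation}
\lambda=\sum_{j=1}^L\ln(1+w_j/\mu^2) ~.
\end{equation}
From now on we use units where $\mu$ and the string tension are 1.

Let $D(t)$ be the polygon with $D'(t)=e_j$ for $j<t<j+1$. A point on the surface is a pair $x=(s,t)$ with $1\le t\le L+1$ and $0\le s\le\min(\lfloor t\rfloor,L)$. Its position, its squared proper time, and the string momentum on its quark side are
\begin{equation}
X=D(t)-D(s) ~,\qquad \Gamma=X^2 ~,\qquad P(x)=D(s)+D(t)-D(0)-D(1) ~.
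\end{equation}
The area element is $\d A=2D'(s)D'(t)\,\d s\,\d t$. Each unit square in $(s,t)$ is a flat string region. The one spanned by $e_{j-1}$ and $e_j$ is the $j$'th initial region. We write $x\le x'$ when $s\le s'$ and $t\le t'$.

A parameter interval of length $\tau$ contains at least $(\tau-3)/2$ disjoint pairs of adjacent edges. Each pair has a mass of at least 1, so
\begin{equation}
|D(t+\tau)-D(t)|\ge(\tau-3)/2 ~.
\label{edges}
\end{equation}

\subsection{The Area Law}

A breakup vertex $\omega=(x,k,f)$ consists of a point, a transverse momentum $k$ normal to its region, and a flavour $f$. With $\kT^2=-k^2$, the vertex measure is
\begin{equation}
\d\omega=\d A\;T(k)\,\d^2k ~,\qquad T(k)=\frac{1}{\pi\sigma^2}\exp(-\kT^2/\sigma^2) ~,
\end{equation}
where a sum over $f$ is implied. The hadrons on the quark side of the vertex have total momentum $q=P(x)+k$. Inside one region, $\d A\,\d^2k=2\,\d^4q$. The two string ends are fixed vertices at $(0,1)$ and $(L,L+1)$, with $k=0$ and $\Gamma=0$.

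Let $B_h(f,f')$ be the probability that flavour $f$ is followed by $f'$, with a hadron $h$ formed in between, so that $\sum_{h,f'}B_h=1$. The lists of flavours and hadrons are finite, and the masses lie between $m>0$ and $\mmax$. Diquarks may be included. We assume that every flavour can both precede and follow a u quark.

The fragmentation function and its normalization are
\begin{equation}
f(z)=N(\mT^2)\,\frac{(1-z)^a}{z}\exp(-b\mT^2/z) ~,\qquad\int_0^1f(z)\,\d z=1 ~.
\end{equation}
We require $a,b,\sigma>0$ and $4b\sigma^2<1$. For the typical values $b=0.58$~GeV$^{-2}$ and $\sigma=0.36$~GeV one has $4b\sigma^2=0.30$.

For $x\le x'$, put $Q=P(x')-P(x)$, $Y=D(t')-D(s)$ and $S=Y^2-(\Gamma+\Gamma')/2$. The weight of a hadron between two vertices is
\begin{equation}
M(\omega,\omega')=\sum_hB_h(f,f')\,N(\mT^2)\,
\delta_+\big((q'-q)^2-m_h^2\big)\,\Theta(Q^2-m_h^2)\,e^{-bS} ~,
\label{hadron}
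\end{equation}
where $\mT^2=\min\{Q^2,\,m_h^2+(\kT+\kT')^2\}$. It vanishes unless $x\le x'$. With $\omega_0$ and $\omega_n$ the string ends, the area law for $n\ge2$ hadrons reads
\begin{equation}
\d W_n=\prod_{i=1}^{n-1}\d\omega_i\;\prod_{i=1}^nM(\omega_{i-1},\omega_i) ~,
\qquad W=\sum_{n\ge2}\int\d W_n ~.
\label{law}
\end{equation}
Indeed, $\Gamma(s,t)$ is the area in the backward light cone of a point. Therefore $\sum S=\sum\Gamma(s_{i-1},t_i)-\sum\Gamma(s_i,t_i)$ is the area $A$ below the staircase through the vertices. Four-momentum is conserved identically, and the weight is left--right symmetric whenever the flavour rules are.

On a straight string $Q^2=\mT^2=m_h^2+(k'-k)_\perp^2$, and eq.~(\ref{law}) is the standard expression. On a bent string the treatment of $k$ needs a convention. Ours consists of the choice of $\mT$ and of the step function, which forbids a hadron to be heavier than the string piece it is made from. The derivations also apply if $M$ is multiplied by a factor that is bounded above and away from zero, and equals 1 for two vertices in the same region.

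\subsection{The Main Result}

Fix $a$, $b$, $\sigma$, the flavour and hadron tables, and $\mu$. The letters $c$ and $C$ denote positive constants, which may change from line to line. They never depend on $L$ or on the parton momenta. An arithmetic operation on real numbers, a random number, and an evaluation of an elementary function or of $N$ each count as one unit of cost.

The algorithms contain a parameter $R\ge0$. We shall show that there are constants $R_0$ and $\lambda_0$ such that the following holds for every string of resolution $\mu$.
\begin{enumerate}
\item Whenever $W>0$, and for any $R$, the algorithm of section \ref{ss:stitch} gives unit-weight events distributed exactly as $\d W_n/W$. For $R=R_0$ and $\lambda\ge\lambda_0$ its mean cost is at most $C\lambda^C$.
\item For $R=R_0$ and $\lambda\ge\lambda_0$, the algorithm of section \ref{ss:buffer} gives exactly the same distribution at a \textbf{mean cost of at most $C\lambda$}.
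\item For $\lambda\ge\lambda_0$ the mean multiplicity is at least $c\lambda$. The cost in point 2 is therefore optimal up to a constant factor.
\end{enumerate}
For $\lambda<\lambda_0$, where thresholds can make $W$ small, the cost is at most $C/W$.

\section{Monte Carlo Techniques}
\label{s:mc}

The aim of this section is to rewrite eq.~(\ref{law}) as a Poisson distribution of vertices, subject to one hit-or-miss test for each pair of neighbours.

\subsection{Cells}

For $t=j+\eta$ with $0\le\eta<1$, introduce the coordinates
\begin{equation}
y=\sum_{i<j}\ln(1+w_i)+\ln(1+w_j\eta) ~,\qquad v=(\eta+1/w_j)\,2e_jX ~.
\end{equation}
Then $\d A=\d y\,\d v$ and $0\le y\le\lambda$. The $y$ values at integer $t$ are called corners. We cut the range between two corners into $\lceil\ln(1+w_j)\rceil$ equal cells. Each cell has a length between $1/2$ and 1, so their number $\Lambda$ lies between $\lambda$ and $2\lambda$.

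The range of $v$ is limited by
\begin{equation}
v\le1+3\Gamma ~.
\label{vbound}
\end{equation}
To see this, put $V=D(j)-D(s)$, so that $e_jX=e_jV$ and $\Gamma=V^2+2\eta e_jV$. It is enough to show that $2e_jV\le w_j(1+2V^2)$. This is clear for $s\ge j-1$. For $j-2\le s<j-1$ one has $2e_jV=w_j(1+V^2/\kappa_{j-1}^2)$. For smaller $s$, write $V=V_0+V_1$ with $V_0=e_{j-2}+e_{j-1}$. In the rest frame of $V_0$ one finds $e_jV_1\le2(e_jV_0)(V_0V_1)/V_0^2$, and hence
\[
2e_jV\le2e_jV_0\,\frac{V^2}{V_0^2}
=w_j\Big(\frac{1}{w_{j-1}}+\frac{1}{\kappa_{j-1}^2}\Big)V^2\le2w_jV^2 ~.
\]

\subsection{A Bounded Link Weight}

Put $\Delta_s=D(s')-D(s)$ and $\Delta_t=D(t')-D(t)$. Then $Q=\Delta_s+\Delta_t$ and $Y=X+\Delta_t=X'+\Delta_s$, so that
\[
2S=\Delta_t(X+Y)+\Delta_s(X'+Y)\ge QY\ge|Q||Y| ~.
\]
Here $|Q|\ge m$, while $|Y|$ is at least as large as each of $|X|$, $|X'|$ and $|Q|/2$. It follows that
\begin{equation}
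S\ge\frac{m|Y|}{4}+\frac{Q^2}{8}\ge\frac{m}{8}\big(\sqrt{\Gamma}+\sqrt{\Gamma'}\big)+\frac{Q^2}{8} ~.
\label{Sbound}
\end{equation}

Next, with $\zeta=\mT^2(1-z)/z$,
\begin{equation}
\frac{1}{N(\mT^2)}=e^{-b\mT^2}\int_0^\infty\frac{\zeta^ae^{-b\zeta}\,\d\zeta}{(\zeta+\mT^2)^{a+1}} ~.
\label{norm}
\end{equation}
Jensen's inequality gives $N\le e^{b\mT^2}(b\mT^2+a+1)^{a+1}/a!$. Choose $b'$ with $2b<b'<1/(2\sigma^2)$. Since $\mT^2\le\mmax^2+2\kT^2+2{\kT'}^2$, we obtain $N\le N_0\exp(b'\kT^2+b'{\kT'}^2)$ with a known constant $N_0$. Together with eq.~(\ref{Sbound}),
\begin{equation}
Ne^{-bS}\le N_0\,\phi(\omega)\,\phi(\omega')\,e^{-bQ^2/8} ~,\qquad
\phi(\omega)=\exp\big(b'\kT^2-bm\sqrt{\Gamma}/8\big) ~.
\label{phi}
\end{equation}

The $\delta$ functions are removed by taking hadrons two at a time. Let $M_n(\omega,\omega')$ be the weight of $n$ hadrons between two vertices, integrated over the intermediate ones. Define
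\begin{eqnarray}
G(\omega,\omega'')&=&\frac{e^{R(t''-t)}\,M_2(\omega,\omega'')}{C_0\,\phi(\omega)\,\phi(\omega'')} ~,
\label{G}\\
C_0&=&\frac{N_0^2}{\sigma^2}\,\max_{\tau\ge0}\;(8+2\tau)^2\,e^{R(6+2\tau)-b\tau^2/16} ~.
\end{eqnarray}
The following \emph{link test} succeeds with probability $G$:
\begin{enumerate}
\item pick with equal probability one of the $n_{\mathrm{reg}}$ unit squares that meet the rectangle between $x$ and $x''$;
\item starting from $f$, pick two hadrons and two flavours according to $B$, and require the second flavour to be $f''$;
\item let $q''-q$ decay isotropically into these hadrons, which gives $q'$ and the usual velocity factor $\beta_{12}\le1$;
\item solve $q'=P(x')+k'$ in the chosen region, and require that $x'$ lie in it, that $x\le x'\le x''$, and that both step functions be 1;
\item accept with probability
\[
n_{\mathrm{reg}}\,\pi\beta_{12}\,T(k')\,NN'e^{-b(S+S')}\,
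\frac{e^{R(t''-t)}}{C_0\,\phi(\omega)\,\phi(\omega'')} ~.
\]
\end{enumerate}
Here $N'$, $S'$ and $Q'$ refer to the second hadron. The test fails if any step is impossible.

The success rate is right because $2\,\d^4q'\,\delta_+\delta_+=\pi\beta_{12}\,\d\Omega/4\pi$. To check that point 5 gives a number below unity, put $\tau=|Q|+|Q'|$. By eq.~(\ref{edges}), $s''-s$ and $t''-t$ are at most $6+2\tau$, so $n_{\mathrm{reg}}\le(8+2\tau)^2$. Now use eq.~(\ref{phi}), $T\phi^2\le1/(\pi\sigma^2)$ and $Q^2+Q'^2\ge\tau^2/2$. A successful test also delivers the two hadrons with their correct conditional distribution, and these are stored.

To obtain odd multiplicities, the link that starts at $\omega_0$ may contain three hadrons. The $\delta$ function of the first hadron puts $k_1$ on a circle, with measure $\d\varphi/2$ in the azimuth. Since $\Gamma=0$ at $\omega_0$, eqs.~(\ref{edges}) and (\ref{Sbound}) give
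\[
e^{R(t_1-1)}\,\phi(\omega_1)\,M(\omega_0,\omega_1)\,\d\omega_1
\le C\,\sum_h B_h\,e^{-bm|Y|/8}\,\d A\,\d\varphi ~.
\]
Here $Y^2=\Gamma(0,t_1)$, and $\d A$ integrated over $s_1$ is $\d Y^2$. The right-hand side therefore has a finite integral $C_1$ over $0<Y^2<\infty$. With probability $1/(1+C_1)$ we perform the ordinary test. Otherwise we make one hit-or-miss try for $\omega_1$ with this overestimate, and on success test the link from $\omega_1$. Thus, for the link from $\omega_0$, $M_2$ in eq.~(\ref{G}) is replaced by $(M_2+M_3)/(1+C_1)$.

\subsection{The Stitching Algorithm}
\label{ss:stitch}

Give the vertices the intensity $\d\nu=C_0\,\phi^2\,\d\omega$. It is Gaussian in $k$, and by eq.~(\ref{vbound}) its $\Gamma$ dependence is overestimated by $\exp(-\frac{bm}{4}\sqrt{\max(v-1,0)/3})$. Hence
\begin{equation}
\nu(\mbox{cell})\le C_2 ~.
\label{nucell}
\end{equation}
Poisson points in a cell are obtained by thinning this overestimate. To find $s$ from $v$ one steps backwards along the edges, and stops early if $\Gamma$ is already too large for the point to survive. By eq.~(\ref{edges}) the mean cost per cell is bounded.

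We add two cells, numbered 0 and $\Lambda+1$. Each is either empty or holds the corresponding string end, with weight 1 in both cases. A \emph{chain} in an interval $I$ of cells is a finite set of vertices ordered in $t$. Its weight is $\prod\d\nu\prod G$, with one $G$ for each pair of neighbours. The empty chain has weight 1. Let $Z(I)$ be the total weight and $\pi_I$ the normalized distribution. Since $G\le1$, adjacent intervals obey
\begin{equation}
1\le Z(I)\le e^{C|I|} ~,\qquad \max\{Z(I),Z(J)\}\le Z(I\cup J)\le Z(I)Z(J) ~.
\label{sub}
\end{equation}

A chain is selected according to $\pi_I$ as follows:
\begin{enumerate}
\item if $I$ is one cell, generate its Poisson points and test all links, repeating until all tests succeed (for an end cell, choose evenly between its two states);
\item otherwise divide $I$ into two halves, and select a chain in each by the same algorithm;
\item if both chains are non-empty, test the link between them, and on failure discard both and go back to point 2;
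\item return the union of the two chains.
\end{enumerate}
To obtain an event, this is repeated for the full set of cells until the chain contains both string ends.

The correctness follows by induction. The weight of a union is the product of the two weights and the new link, and point 3 supplies precisely this last factor. In a chain with both ends, the factors $C_0\phi^2$ cancel between $\nu$ and $G$, apart from one overall constant, and the factors $e^{R(t''-t)}$ multiply to $e^{RL}$. Every $n\ge2$ is in exactly one way a first link of two or three hadrons followed by links of two. The event is therefore distributed as in eq.~(\ref{law}).

The acceptance rate in point 3 is $Z(I\cup J)/(Z(I)Z(J))$, where $I$ and $J$ are the halves. It is positive, so the algorithm terminates. For bounded $\lambda$, eq.~(\ref{sub}) gives the cost $C/W$.

\section{The Efficiency of Stitching}
\label{s:eff}

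In this section we show that, for $R=R_0$, there is a constant $\alpha>0$ with
\begin{equation}
Z(I\cup J)\ge\alpha\,Z(I)\,Z(J)
\label{super}
\end{equation}
for all adjacent intervals. We identify a class of good vertices, show that any two of them can be connected with a large weight, and show that chains without them have a small weight.

\subsection{The Reference Curve}

In the $j$'th initial region, write $X=\xi e_{j-1}+\eta e_j$. The hyperbolae $(1+w_j\xi)(1+w_j\eta)=1+w_j$ join into a continuous increasing curve $x(y)$ from one string end to the other. On this curve $\Gamma=1-\xi-\eta\le1$. At a distance of at least 2 from the corners, $\xi,\eta\le e^{-2}$ and so $\Gamma\ge1/2$.

Writing $P(y)$ for $P(x(y))$, the tangent is
\begin{equation}
u(y)=\frac{\d P}{\d y}=(\xi+1/w_j)\,e_{j-1}+(\eta+1/w_j)\,e_j ~,\qquad u^2=1+1/w_j ~.
\end{equation}
It follows that
\begin{equation}
|P(y')-P(y)|\ge y'-y \qquad\mbox{for } y'\ge y ~.
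\label{chord}
\end{equation}
Inside a region, $y$ is the rapidity of $u$. Across a corner, $2u_-u_+=2+1/w_j+1/w_{j+1}+1/\kappa_j^2\le5$. Rest frames of $u$ at a bounded distance in $y$ are thus related by bounded boosts. A four-vector will be called bounded if its components are bounded in these local frames.

For any point on the surface, with $u$ taken at its own $y$,
\begin{equation}
2uX\le3+5\Gamma ~.
\label{uX}
\end{equation}
The $e_j$ term of $2uX$ is $v$. The $e_{j-1}$ term is at most $u^2\le2$ in the initial region. Outside it, $2e_{j-1}X\le\Gamma$, and the term is at most $2\Gamma$.

A vertex is said to be \emph{$d$-close} to $y$ if
\begin{equation}
x(y-d)\le x\le x(y+d) \quad\mbox{and}\quad P(y-d)\le q\le P(y+d) ~,
\label{close}
\end{equation}
where arguments outside $[0,\lambda]$ are replaced by the nearest end. Its $X$, $k$ and $q-P(y)$ are then bounded in terms of $d$. A vertex is \emph{$d$-good} if it is $d$-close to its own $y$. The string ends are always good.

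The \emph{central} vertices of a cell are those in the initial region that have flavour u, and have $q$ in a small ball of fixed radius around $P(y)$ at the cell midpoint. We choose the radius so that they are $1/4$-close to the midpoint, and so that $1/4\le\Gamma\le2$ when the cell is at least 2 from the corners. They are 1-good, and their measure is at least $c$.

\subsection{Joining Two Vertices}
\label{ss:join}

Take a stretch of $r$ cells from $y_-$ to $y_+$. Let $\omega$ be $d$-close to $y_-$, and let $\omega'$ be $d$-close to $y_+$. There is an $r(d)$ such that, for $r\ge r(d)$,
\begin{equation}
M_4(\omega,\omega')\ge c(d,r)>0 ~,
\label{join}
\end{equation}
even when the three intermediate vertices are required to lie in the stretch.

Let $\omega_c$ be a central vertex of the middle cell, whose midpoint is $y_c$. We show that $M_2(\omega,\omega_c)\ge c$ for all but a third of these vertices, by measure. The mirror image of the argument does the same for $M_2(\omega_c,\omega')$, and eq.~(\ref{join}) follows. Constants in this subsection may depend on $d$ and $r$, unless otherwise stated.

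Give the vertex between $\omega$ and $\omega_c$ flavour u, and fix two allowed hadrons with masses $m_1$ and $m_2$. Let $y_1$ be the first cell midpoint after $y_-+d+\mmax+2$, and let $y_2$ be the last one before $y_c-\mmax-3$. For $y_1\le y\le y_2$, eq.~(\ref{chord}) shows that
\[
V_1=P(y)-q ~,\quad V_2=q_c-P(y) ~,\quad P(y)-P(x) ~,\quad P(x_c)-P(y)
\]
are forward vectors with masses of at least $\mmax+2$.

In the transverse plane at $y$, the first mass-shell condition $(V_1+k)^2=m_1^2$ defines a circle. It encloses the origin and has a radius of at least $\sqrt{V_1^2-m_1^2}$. The second condition is the vanishing of
\[
H=(V_2-k)^2-m_2^2 ~.
\]
Both hadron energies are automatically positive, since the longitudinal parts of $V_1$ and $V_2$ point forwards.

The function $H$ changes sign on this family of circles. At $y_1$ the circle is bounded independently of $r$, and it has a point with $V_2k=0$. There $H=V_2^2-\kT^2-m_2^2\ge1$ for large $r$. At $y_2$ it is $V_2$ that is bounded independently of $r$, while the radius grows with $r$. Some point on that circle therefore has $H\le-1$. These two requirements define $r(d)$.

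The transverse plane jumps at each corner. However, the planes on the two sides are orthogonal to the same $e_j$, so they have a line in common. This line meets both circles in a common point $k_*$, which does not depend on $\omega_c$. The set of $q_c$ for which $|H(k_*)|<\delta$ has a volume of at most $C\delta$. Choose $\delta<1$ so small that these sets, for all corners together, remove less than a third of the central vertices.

For any remaining $\omega_c$, two successive points in the list ($y_1$, corners, $y_2$) have $H\ge\delta$ and $H\le-\delta$. They lie in one region, at least $1/4$ apart in $y$. Connect them along the circles, varying $y$ and the azimuth linearly. The derivative of $H$ along this path is bounded, so $H$ has a zero at a distance of at least $c$ from the corners.

At this zero, $\hat q=P(y)+k$ lies on the two-body decay sphere of $q_c-q$. A ball of radius $c$ around $\hat q$ consists of vertices in the same region, and they obey the ordering and step-function conditions. The sphere is bounded, so the ball covers a solid angle of at least $c$. Since $|q_c-q|\ge2\mmax+4$, also $\beta_{12}\ge c$. Finally $T$, $N$, $B_h$ and $e^{-bS}$ are bounded from below. Hence $M_2(\omega,\omega_c)\ge c$.

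\subsection{Growth along the String}

There are constants $\gamma>0$ and $R_0$, independent of $d\ge1$, with the following property. Let $\omega$ and $\omega'$ be $d$-good vertices in cells $i$ and $j>i+r(d+1)$. Then
\begin{equation}
e^{R_0(t'-t)}\sum_{n\ \mathrm{even}}M_n(\omega,\omega')\ge c(d)\,e^{\gamma(j-i)} ~,
\label{growth}
\end{equation}
even when all intermediate vertices lie in cells strictly between $i$ and $j$.

We begin inside one initial region, with $x^+=\sqrt{w}\,\xi$ and $x^-=\sqrt{w}\,\eta$. With $x'^+=(1-z)x^+$, eq.~(\ref{hadron}) becomes
\begin{equation}
M(\omega,\omega')\,\d\omega'=\Big(\frac{x^+}{x'^+}\Big)^{a}e^{b(\Gamma'-\Gamma)/2}
\,\Big[\sum_hB_h\,T(k')\,\d^2k'\,f(z)\,\d z\Big] ~.
\label{iter}
\end{equation}
The bracket is one step of the ordinary iterative scheme, in which $\Gamma'=(1-z)\Gamma+\zeta$. By eq.~(\ref{norm}), $\zeta$ has a density below $C\zeta^ae^{-b\zeta}$, uniformly for $\mT\ge m$. Since $1-z\le\zeta/(\zeta+m^2)$, the conditional mean of $1-z$ is at most some $\theta<1$.

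Start from a central vertex far from the corners, with values $x_0^\pm$ and $\Gamma_0$, and take $n$ steps. Then $\langle\Gamma_n\rangle\le C$, $\langle x_n^+/x_0^+\rangle\le\theta^n$ and $\Gamma_n\ge\zeta_n$. There is thus a $K_1$, independent of $n$, such that
\[
1/K_1\le\Gamma_n\le K_1 ~,\qquad k_{\perp n}\le K_1 ~,\qquad x_n^+/x_0^+\le K_1\theta^n
\]
with a probability of at least $3/4$. Also with a probability of at least $3/4$, the ratio $x_n^-/x_0^-=(\Gamma_n/\Gamma_0)\prod(1+m_{\perp i}^2/\zeta_i)$ is below some $K_2(n)$. Then $y$ has advanced by at most $\ln K_2$. By eq.~(\ref{iter}), the histories with all these properties have a total weight of at least $c\,\theta^{-an}$, where $c$ does not depend on $n$.

The last vertex of such a history is $d_1$-good, with $d_1\ge1$ depending only on $K_1$. Indeed, far from the corners the reference curve has $1/2\le\Gamma\le1$. Relative to the vertex, its point at $y+d$ has $x^-$ larger by at least $e^d$ and $x^+$ smaller by at least $e^d/K_1$. Its point at $y-d$ has $x^-$ smaller by at least $e^d$ and $x^+$ larger by at least $e^d/(2K_1)$. For large $d$ both longitudinal separations have masses above $K_1\ge\kT$, which gives eq.~(\ref{close}).

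Now define two kinds of move.
\begin{itemize}
\item A short move joins a $d_1$-good vertex to the central vertices $r_1=r(d_1+1)+1$ cells ahead. By eq.~(\ref{join}) its total weight is at least some $\delta_1\le1$.
\item A long move consists of $n$ iterative steps as above, followed by a short move. We fix an even $n$ so large that its weight is at least 2.
\end{itemize}
A long move is available from any central vertex that has $\Delta$ cells of its own region on either side, for a constant $\Delta$. It advances by at most $\Delta+r_1$ cells.

First join $\omega$ to a central vertex. Then use long moves where they are available and short ones elsewhere. Stop when the remaining stretch is bounded but still at least $r(d+1)$ cells long, and join to $\omega'$. If $j-i$ is too small for this, eq.~(\ref{join}) suffices by itself. The kind of each move is fixed by its starting cell, so no configuration is counted twice.

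Every path has at least $(j-i)/(\Delta+r_1)-C(d)$ moves. Each corner forces at most $2\Delta$ short moves, and at most $t'-t+C$ corners are involved. The product of the move weights is therefore at least
\[
c(d)\;2^{(j-i)/(\Delta+r_1)}\,(\delta_1/2)^{2\Delta(t'-t)} ~.
\]
If each move is normalized to a probability, the total weight is the average of this product. We obtain eq.~(\ref{growth}) with $\gamma=\ln2/(\Delta+r_1)$ and $R_0=2\Delta\ln(2/\delta_1)$. From now on $R=R_0$.

\subsection{Chains without Good Vertices}

We next show that $d$ can be fixed so that the chains in $I$ with no $d$-good vertex have total weight
\begin{equation}
Z_{\mathrm{bad}}(I)\le C\,e^{\gamma|I|/2} ~.
\label{bad}
\end{equation}

Call a vertex \emph{moderate} if $1/K\le\Gamma\le K$, and its spatial momentum obeys $|\mathbf{k}|\le K$ in the local frame at the cell midpoint. As $K\to\infty$, the $\nu$ measure of the other vertices in a cell tends uniformly to zero, for the following reasons.
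\begin{itemize}
\item Large $\Gamma$ and large $\kT$ are suppressed as in eq.~(\ref{nucell}).
\item If $\Gamma<1/K$, then $v\le4$ and $v(1-e^{-\hat y})\le\Gamma<1/K$, where $\hat y$ is the distance from the preceding corner. This set has small area.
\item Let $\vartheta$ be the angle between $D'(s)$ and $D'(t)$ in the local frame, so that $\d A=2(1-\cos\vartheta)\,\d E_s\,\d E_t$. For bounded $\Gamma$ the energy ranges are bounded, by eq.~(\ref{uX}), so small angles have small area. At other angles $|\mathbf{k}|\le\kT/\sin(\vartheta/2)$.
\end{itemize}
Given a small $\rho>0$, choose $K$ so that this measure is below $\rho$. By eq.~(\ref{uX}), a moderate vertex obeys
\begin{equation}
-K'u\le q-P(y)\le K'u
\label{mod}
\end{equation}
for some constant $K'$, since $P(x)-P(y)=X(x(y))-X$.

For large $d$, a moderate vertex also obeys the first half of eq.~(\ref{close}). If $s<s(y-d)$, then $2X\ge P(y)-P(y-d)$, and $\Gamma\ge d^2/4$. If $s>s(y+d)$, the two points lie in the same initial region, and $\Gamma\le e^{-d}$. Both are excluded.

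The second half may fail, since a transverse kick can place $q$ outside the past of the whole reference curve. It cannot fail for many vertices of the same chain, however. For large $d$, \emph{if more than $\rho d$ out of $d$ consecutive cells contain moderate vertices of a chain with non-zero weight, then one of these vertices is $d$-good.}

Let the $d$ cells extend from $y_-$ to $y_+$. Take one moderate vertex from each occupied cell, and form four successive groups of $n=\lfloor\rho d/4\rfloor$. In the third group, two successive vertices $\omega_1$ and $\omega_2$ are at most $8/\rho$ cells apart. The vector $q_2-q_1$ is then bounded. It is also a sum of hadron momenta, with a mass of at least $m$. Hence $q_2-q_1\ge\delta u_1$, with $\delta>0$ independent of $d$.

Suppose that $q_1\le P(y_+)$ is false. There is then a non-zero forward vector $V$ with $VP(y_+)<Vq_1$. For each vertex $i$ of the fourth group, eq.~(\ref{mod}) gives
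\[
\delta\,Vu_1\le V(q_i-q_1)\le V\big(q_i-P(y_i)\big)\le K'\,Vu_i ~.
\]
The cell of each such vertex contributes at least $c\,u_i$ to $P(y_+)-P(y_1)$. Therefore
\[
\frac{c\,n\,\delta}{K'}\,Vu_1\le V\big(P(y_+)-P(y_1)\big)\le V\big(q_1-P(y_1)\big)\le K'\,Vu_1 ~,
\]
which is impossible for large $n$. Thus $q_1\le P(y_+)$. The mirror argument gives a vertex of the second group with $q\ge P(y_-)$, and then also $q_1\ge P(y_-)$. So $\omega_1$ is $d$-good.

A chain without good vertices thus has moderate ones in at most $\rho d$ of any $d$ consecutive cells. Replacing all $G$ by 1, the weight of such chains in these cells is at most
\[
e^{\rho d}\sum_{n\le\rho d}\binom{d}{n}e^{C_2n}
\le\exp\big\{d\,[\rho+C_2\rho-\rho\ln\rho-(1-\rho)\ln(1-\rho)]\big\} ~.
\]
Choose $\rho<1/2$ so that the square bracket is below $\gamma/2$, then $K$, and finally $d$. Cutting $I$ into groups of $d$ cells gives eq.~(\ref{bad}). In the following, `good' refers to this $d$.

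\subsection{The Acceptance Rate}

Let $F(i,j)$ be the weight of the chains that begin with a good vertex in cell $i$ and end with a good vertex in cell $j$. A single central vertex, or string end, shows that $F(i,i)\ge c$. With $r=r(d+1)+1$, eq.~(\ref{growth}) gives
\begin{equation}
F(i,j')\ge c\,e^{\gamma(i'-j)}\,F(i,j)\,F(i',j')\qquad\mbox{for } i'\ge j+r ~.
\label{glue}
\end{equation}
Here we have used that $\phi$ is bounded for good vertices. The three parts of the new chain occupy different cells, so there is no double counting.

Consider $I=[i_0,j_0]$ with $j_0-i_0\ge2r$. By eq.~(\ref{sub}), removing $r$ cells at each end changes $Z(I)$ by at most a constant factor. Classify the remaining chains by the cells $i$ and $j$ of their first and last good vertices. Equation (\ref{bad}) gives
\[
Z(I)\le C\,e^{\gamma|I|/2}
+C\sum_{i_0+r\le i\le j\le j_0-r}e^{\gamma(i-i_0)/2}\,F(i,j)\,e^{\gamma(j_0-j)/2} ~.
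\]
By eq.~(\ref{glue}), $F(i,j)\le C\,e^{-\gamma(i-i_0)-\gamma(j_0-j)}F(i_0,j_0)$ and $F(i_0,j_0)\ge c\,e^{\gamma|I|}$. The sums are then geometric, and
\begin{equation}
c\,e^{\gamma|I|}\le F(i_0,j_0)\le Z(I)\le C\,F(i_0,j_0) ~.
\label{ZF}
\end{equation}

For two long adjacent intervals, remove the last $r$ cells of the first, apply eq.~(\ref{ZF}) to both, and combine them by eq.~(\ref{glue}). This proves eq.~(\ref{super}). If one of the intervals has bounded length, eq.~(\ref{super}) follows already from eq.~(\ref{sub}).

Each level of the stitching algorithm thus multiplies the mean number of calls by at most $2/\alpha$. By eq.~(\ref{ZF}), the final chain contains both string ends with a probability of at least $c$ when $\lambda\ge\lambda_0$. The mean cost of an event is at most $C\lambda^{\log_2(2/\alpha)}$, which completes point 1 of the main result.

\section{Generation in Linear Time}
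\label{s:lin}

The cost becomes linear if the acceptance rate tends to unity fast enough at the higher levels. This is arranged by leaving a buffer between the two halves.

\subsection{Loss of Memory}

Let $J$ be an interval of $\ell$ ordinary cells. Let $g$ be a function of the first vertex of a chain and $g'$ a function of the last, both with values in $[0,1]$ and defined also for the empty chain. Averages over $\pi_J$ then obey
\begin{equation}
|\langle gg'\rangle-\langle g\rangle\langle g'\rangle|+\pi_J(\mbox{empty})\le C\,e^{-c\ell} ~.
\label{memory}
\end{equation}

The last term is $1/Z(J)$, and is covered by eq.~(\ref{ZF}). For the first, call an interval of $d'$ cells a zone. By eq.~(\ref{super}), cutting $J$ into independent pieces overestimates $\pi_J$ after multiplication by $1/\alpha$ for each cut. By eqs.~(\ref{bad}) and (\ref{ZF}), the probability that $n$ given disjoint zones all lack good vertices is therefore at most
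\begin{equation}
\big(C\alpha^{-2}e^{-\gamma d'/2}\big)^n\le2^{-10n}
\label{zones}
\end{equation}
for a sufficiently large constant $d'$.

Place $n_w\ge c\ell$ disjoint windows in $J$. Each consists of a zone, a stretch of $r(d+d')$ cells, and another zone. Take two independent chains, and call a window open if both chains have good vertices in both its zones. By eq.~(\ref{zones}), at least half the windows are open, except with a probability of at most $2^{4n_w}2^{-5n_w}$.

In an open window, and for each chain, fix the last good vertex of the left zone and the first good vertex of the right zone. Integrate over all vertices between them. The resulting factor $Z^\circ$ is at least a constant $c_*$, by eq.~(\ref{join}), and at most a constant $C_*$, by eq.~(\ref{nucell}). Write $Z^\circ=c_*+(Z^\circ-c_*)$, and mark the window when the first term is chosen. Given the vertices that have not been integrated out, the marks are independent, each with a probability of at least $c_*/C_*$. The two chains thus have a common marked window, except with a probability below $Ce^{-c\ell}$.

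Now exchange the parts of the two chains to the right of the first common mark. Since $c_*$ does not depend on the vertices, this operation preserves the weight. It is its own inverse, and it changes the sign of $(g_1-g_2)(g'_1-g'_2)$, where the indices label the chains. The average of this product is twice the covariance, so only pairs without a common mark contribute. This gives eq.~(\ref{memory}).

Equation (\ref{zones}) can also be applied to the whole string. It shows that at least half of the $\lfloor\Lambda/d'\rfloor$ zones contain a vertex, except with an exponentially small probability. Conditioning on the presence of both ends increases that probability by at most a constant factor. This proves point 3 of the main result.

\subsection{Selection with an Unknown Ratio}
\label{ss:ratio}

Suppose that two tests succeed with unknown probabilities $p_1\le p_2$. For a given $0<\epsilon<1$, one can build a test that succeeds with probability exactly $(1-\epsilon)p_1/p_2$, using on average at most $C/(\epsilon p_2)$ of the original ones.

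We rely on Huber's linear Bernoulli factory \cite{Hub16}. Given $K>1$, $\delta>0$, and a test of unknown probability $p$ with $Kp\le1-\delta$, it produces a test of probability exactly $Kp$ from at most $9.5K/\delta$ tries on average.

Reduce the first test to $p_1'=(1-\epsilon)p_1$. Perform one of the two tests, chosen evenly, and repeat until there is a success \cite{Dug17}. This takes at most $2/p_2$ tries on average. The success belongs to the first test with probability $p=p_1'/(p_1'+p_2)$, where $2p\le1-\epsilon/2$. Now pick $i\ge1$ with probability $2^{-i}$, and require $i$ successive successes of the $2p$ test. The total probability is $\sum_ip^i=p_1'/p_2$, as desired.

\subsection{The Buffered Algorithm}
\label{ss:buffer}

Let $n_0$ be a sufficiently large constant. If the whole string has at most $n_0$ cells, the previous algorithm is used. Otherwise, every interval $I$ of $n>n_0$ cells is divided into $I_1$, $J$ and $I_2$, in this order, and the division is repeated for $I_1$ and $I_2$. The buffer $J$ has $\lceil\ln n\rceil$ cells, and carries the parameter $\epsilon_J=1/\ln^2n$. The lengths of $I_1$ and $I_2$ differ by at most one.

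For chains in successive intervals, let $G(\chi,\chi',\ldots)$ denote the product of the new links needed to unite them. An interval $I$ with a buffer $J$ immediately to its right is given the boundary factor
\begin{equation}
U^+(\chi)=\epsilon_J+\langle G(\chi,\chi_J)\rangle_J ~,
\end{equation}
where $\chi_J$ is averaged over $\pi_J$. The factor $U^-$ for a buffer on the left is defined correspondingly. A factor is 1 where there is no buffer. Put $U_I=U^-U^+$ for a non-empty chain, and $U_I=\ln^3|I|$ for the empty one.

A chain is selected according to the distribution proportional to $U_I\,\pi_I$ as follows:
\begin{enumerate}
\item if $n\le n_0$, select from $\pi_I$ by stitching and accept with probability $U_I/\ln^3n_0$, repeating until acceptance;
\item otherwise select $\chi_1$ in $I_1$ and $\chi_2$ in $I_2$ by the present algorithm;
\item accept the pair with probability $(1-\epsilon_J)p_1/p_2$, where
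\[
p_1=\big\langle G(\chi_1,\chi_J,\chi_2)\,U_I(\chi_1\cup\chi_J\cup\chi_2)\big\rangle_J ~,\qquad
p_2=U_{I_1}(\chi_1)\,U_{I_2}(\chi_2) ~,
\]
and on failure go back to point 2;
\item select $\chi_J$ from $\pi_J$, test the new links, and accept with probability $U_I/\ln^3n$; repeat this point until success, and return the union.
\end{enumerate}
As before, the whole procedure is repeated until both string ends are present.

None of the averages has to be calculated. A chain from $\pi_J$ is obtained by stitching, so there are tests with probabilities $U^\pm/2$, and hence tests with probabilities $p_1/\ln^6n$ and $p_2/\ln^6n$. Point 3 is then performed as in section \ref{ss:ratio}.

\subsubsection{Exactness}

We must check that $p_1\le p_2$. Write $\epsilon=\epsilon_J$, $g_1=\langle G(\chi_1,\chi_J)\rangle_J$ and $g_2=\langle G(\chi_J,\chi_2)\rangle_J$. For large $n_0$, eq.~(\ref{memory}) gives
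\begin{equation}
\big|\langle G(\chi_1,\chi_J,\chi_2)\rangle_J-g_1g_2\big|\le Cn^{-c}\le\epsilon^2 ~.
\label{fact}
\end{equation}
If both chains are non-empty, the outer boundary factors cancel, and
\[
\frac{p_1}{p_2}\le\frac{g_1g_2+\epsilon^2}{(g_1+\epsilon)(g_2+\epsilon)}\le1 ~.
\]
If only $\chi_1$ is empty, the ratio is at most $2/(\epsilon\ln^3|I_1|)$, and similarly for $\chi_2$. If both are empty, it is at most $\ln^3n/(\ln^3|I_1|\ln^3|I_2|)$. These numbers are below unity for large $n_0$.

After point 3 the pair has a distribution proportional to $p_1\pi_{I_1}\pi_{I_2}$. After point 4 the union has one proportional to $U_I\,G\,\pi_{I_1}\pi_J\pi_{I_2}$, which is proportional to $U_I\pi_I$. For the whole string, $U_I=1$ on non-empty chains. Events therefore follow eq.~(\ref{law}) exactly.

\subsubsection{Time consumption}

Let $U^\pm$ be the outer factors of $I$. Let $\bar g_1$ be the integral of $U^-g_1$ over the non-empty chains of $\pi_{I_1}$, and let $\bar g_2$ be the corresponding integral of $U^+g_2$. Applying eq.~(\ref{super}) on both sides of $I_i$ gives $\bar g_i\ge\alpha^2-1/Z(I_i)\ge\alpha^2/2$. The average of $U_{I_i}$ is at most $\bar g_i+2\epsilon+\ln^3|I_i|/Z(I_i)\le\bar g_i+3\epsilon$. By eq.~(\ref{fact}), the acceptance rate of point 3 is thus at least
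\begin{equation}
(1-\epsilon)\,\frac{\bar g_1\bar g_2-4\epsilon^2}{(\bar g_1+3\epsilon)(\bar g_2+3\epsilon)}
\ge1-\frac{C}{\ln^2n} ~,
\end{equation}
with $C$ independent of $n_0$.

The size $n$ at least doubles from one level to the next, so the product of these rates over all levels is bounded away from zero. The final requirement on the string ends is met with a probability of at least $c$, by eq.~(\ref{ZF}). Each interval is therefore visited a bounded number of times on average.

One visit involves the buffer of the interval and the two neighbouring buffers. Let $n_*$ be the size of the largest interval that owns one of them. Then $p_2\ge\ln^{-8}n_*$, and a buffer chain costs at most a power of $\ln n_*$. Point 4 is reached with a probability below $p_1/p_2$, and then needs $\ln^3n/p_1$ tries on average. Point 1 has an acceptance rate of at least $c$, from the empty chain alone. Apart from the recursive calls, a visit thus costs at most $C\ln^Cn_*$.

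Charge this cost to the interval of size $n_*$. Its buffer borders on at most $2\log_2n_*$ smaller intervals. There are at most $(\Lambda+2)2^{-i}$ intervals with $2^i\le n<2^{i+1}$, since they are disjoint. The mean cost of an event is therefore at most
\begin{equation}
C\,\Lambda\sum_{i\ge1}i^C\,2^{-i}\le C\lambda ~.
\end{equation}
This proves point 2 of the main result.

\section{Summary and Outlook}

The area law on the unmodified surface of a multigluon string can be generated exactly, at a cost proportional to the multiplicity. Neither the approximate final joining nor the mapping from a flat string is needed. Since the cost bounds the number of hadrons from above, we also find that the mean multiplicity lies between $c\lambda$ and $C\lambda$ for all long strings of a given resolution.

The overestimates were chosen to keep the derivations short, and a useful program would need much tighter ones. The first algorithm is the natural starting point, since its exactness depends only on explicit bounds. The second also needs a valid value of $n_0$, which we have shown to exist but have not evaluated. Massive endpoints, flavour-dependent $a$, gluon loops and junctions remain to be treated.

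\end{document}
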